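\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-1}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\section}[1]{\textit{#1.---}}

\begin{document}

\title{Single disordered waveguides in a bias field:\\
Universal conductance exponent and freezing transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how the Landauer conductance of one realization of a biased disordered waveguide decays with its length. The results are proved for white-noise disorder of any strength and a broad class of bias fields, with no random-phase approximation. Within a single sample, the distribution of transmission over an energy window obeys a universal large-deviation law, which we obtain in closed form. It departs from the known ensemble law when the force-to-disorder ratio $\alpha$ is below $1/4$. For a uniform force, the conductance decays almost surely as $L^{-\beta_G}$, with $\beta_G=[1+\alpha-\sqrt{\alpha(2+\alpha)}]/4\alpha$ for $\alpha<1/4$ and $\beta_G=1/8\alpha$ otherwise. Below this freezing transition, the exponent differs from those of both the average and the typical transmission. Above it, the ratio of the conductance to its average converges to a positive, sample-dependent number.
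\end{abstract}

\maketitle

\section{Introduction}
A static force weakens Anderson localization~\cite{anderson} in one dimension, because an accelerated particle is scattered less and less. For white-noise disorder of strength $U$ and a uniform force $F$, exponential decays become power laws, governed by the ratio $\alpha=\hbar^2F/mU$~\cite{prigodin,soukoulis,delyon}. The eigenstates cease to be normalizable at $\alpha=1$. This transition has been established rigorously~\cite{minami,frank}, analyzed for expanding wave packets~\cite{prigodin,expansion}, and observed with ultracold atoms~\cite{berthet}.

No transition appears in the transmission $T$ at a fixed energy. Crosnier de Bellaistre, Aspect, Georges, and Sanchez-Palencia~\cite{source} showed, for weak disorder and random phases, that its distribution over the ensemble is that of an unbiased wire~\cite{abrikosov}, with the length $L$ replaced by a rescaled length $s(L)$. They obtained $\exp(\overline{\ln T})\sim L^{-1/2\alpha}$ and $\overline{T}\sim L^{-1/8\alpha}$ for all $\alpha$, where the overline is the disorder average. They also suggested that a voltage window containing many levels performs this average, so that the conductance would measure $\overline{T}$.

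A conductance measurement, however, involves one sample and a continuum of energies. Its outcome depends on the joint statistics of $T$ at all these energies, on which the single-energy law is silent. Without bias, it has long been argued that narrow resonances dominate the current~\cite{lifshitz,azbel,bliokh}. For lattice models, the window conductance is known to vanish at large $L$ exactly when the window contains no absolutely continuous spectrum, a criterion that gives no decay rate~\cite{bjlp}. To our knowledge, the rate for a biased disordered guide has not been found, even heuristically.

Here, we compute it. We first obtain the distribution of $T$ over the window in a single sample [Eqs.~(\ref{eq:LD}) and (\ref{eq:f})]. It yields a new conductance exponent and a transition at $\alpha=1/4$, inside the localized phase [Eq.~(\ref{eq:gamma})]. We then find the precise asymptotics above the transition [Eq.~(\ref{eq:W})]. The averaging suggested in Ref.~\cite{source} thus holds up to a finite random factor for $\alpha>1/4$, and fails by a power of $L$ for $\alpha<1/4$. Complete proofs are given in the Supplemental Material.

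\section{Statistical distribution of transmission in one sample}
Consider a particle of mass $m$ and energy $E>0$ crossing the segment $[0,L]$. It feels a force $F(x)$ and a centered Gaussian potential with $\overline{V(x)V(x')}=U\delta(x-x')$. As in Ref.~\cite{source}, $T(E,L)$ is the ratio of fluxes for ideal leads with wave vectors $k(0)$ and $k(L)$, where $\hbar^2k^2(x)/2m=E+\int_0^xF$. We fix a window $I=[\mu-\Delta V/2,\mu+\Delta V/2]$ of positive energies, with $\Delta V>0$. The rescaled length, evaluated at $E=\mu$, is
\begin{equation}
s(L)=\int_0^L\dd x\,\frac{m^2U}{\hbar^4k^2(x)}.
\end{equation}
We assume that $F\geq0$, that $F$ and $\partial_xF$ are continuous and bounded, and that the limit
\begin{equation}\label{eq:alpha}
\alpha=\lim_{L\to\infty}\frac{\ln[k(L)/k(0)]}{s(L)}
\end{equation}
exists and is positive. It is the mean of $\hbar^2F(x)/mU$ in the coordinate $s$. For a uniform force, $s(L)=(1/2\alpha)\ln(1+FL/\mu)$. The disorder need not be weak. The limit $L\to\infty$ is taken at fixed $I$, along one realization of $V$.

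Let $\cP(\lambda,L)$ be the fraction of the window on which $T(E,L)\geq\e^{-\lambda s(L)}$. Our main result is that, with probability one and for all $0<\lambda\leq1$,
\begin{equation}\label{eq:LD}
\lim_{L\to\infty}\frac{\ln\cP(\lambda,L)}{s(L)}=-f(\lambda),
\end{equation}
where, with $\lambda_c=1-2\sqrt{\alpha}$,
\begin{equation}\label{eq:f}
f(\lambda)=
\begin{cases}
\dfrac{(1-\lambda)^2}{4}, & \lambda\geq\lambda_c,\\[3mm]
\dfrac{1+\alpha-\lambda-\sqrt{\alpha^2+2\alpha(1+\lambda)}}{2}, & \lambda<\lambda_c.
\end{cases}
\end{equation}
The function $f$ is continuous. It is universal, since the window, the disorder strength, and the shape of the bias field enter only through $s$ and $\alpha$. The first branch is the tail of the ensemble distribution of Ref.~\cite{source}. The second branch exists only for $\alpha<1/4$ and lies above the first. High transmissions are then exponentially rarer in a given sample than in the ensemble.

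The following heuristic count explains Eq.~(\ref{eq:f}) and guides the proof. Use the coordinate $y=s(x)/s$, where $s=s(L)$, and write the flux-normalized intensity of a wave as $\e^{sH(y)}$. A profile $H$ has probability $\e^{-s\cC}$, with $\cC=\frac14\int_0^1(1-H')^2\dd y$. The most likely way to reach $H(1)=\lambda$ is the straight line, for which $\cC=(1-\lambda)^2/4$. The number of levels in the window is proportional to the time of flight and grows as $\e^{\alpha s}$. The straight line therefore occurs in a given sample only if $\cC<\alpha$, that is, if $\lambda>\lambda_c$.

Higher transmissions require a resonance, for which $H$ rises up to a point $u$ and then falls with slope $-v_-$. It occupies an energy interval of width $\e^{-s\cD}$, with $\cD=\alpha u+v_-(1-u)$. The expected number of such resonances is $\e^{s(\cD-\cC)}$. Minimizing $\cC$ under the constraint $\cC\leq\cD$ gives the second branch of $f$.

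The absence, in a typical sample, of the events that dominate an average is the freezing mechanism of the random energy model~\cite{derrida}. A similar balance between branching and the rate $1/4$ governs branching Brownian motion in the hyperbolic plane~\cite{lalley}. The second branch of $f$ has a further ingredient, the tuning of the energy to a resonance. Without bias, the resulting tent-shaped profiles are known from Refs.~\cite{azbel,tent}.

\section{Algebraic decay of the conductance}
In units of the conductance quantum, the two-terminal Landauer conductance at zero temperature is $G(L)=\Delta V^{-1}\int_I\dd E\,T(E,L)$. By Eq.~(\ref{eq:LD}), its decay rate is the infimum of $\lambda+f(\lambda)$. This function is increasing, so that, with probability one,
\begin{gather}
G(L)=\e^{-[\gamma+o(1)]s(L)},\nonumber\\
\gamma=
\begin{cases}
\frac12\big[1+\alpha-\sqrt{\alpha(2+\alpha)}\big], & \alpha<1/4,\\[1mm]
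\frac14, & \alpha\geq1/4.
\end{cases}\label{eq:gamma}
\end{gather}
For a uniform force, the decay is algebraic, with exponent $\beta_G=\gamma/2\alpha$. The slope $\dd\gamma/\dd\alpha$ jumps from $-1/3$ to $0$ at $\alpha=1/4$. When $\alpha\to0$, $\gamma$ tends to $1/2$, in agreement with the width $\e^{-s/2}$ of a resonance at the center of an unbiased wire~\cite{lifshitz,azbel,bliokh}. As $\alpha$ grows to $1/4$, the apex of the optimal profile, $u=\gamma/(2\gamma-\alpha)$, moves from $1/2$ to the exit of the guide.

The average conductance shows no trace of this transition. For every $\alpha>0$, we find
\begin{equation}\label{eq:mean}
\overline{T}(E,L)=[1+o(1)]\,A(E)\,\frac{\pi^{5/2}}{2}\,s^{-3/2}\e^{-s/4}
\end{equation}
uniformly on $I$, with $0<A(E)<\infty$. The weak-disorder asymptotics of Ref.~\cite{source} thus holds at any disorder strength, up to the factor $A(E)$. For $\alpha<1/4$, it follows that $G/\overline{G}=\e^{-(\gamma-1/4)s+o(s)}$ vanishes almost surely, although the window contains a diverging number of levels.

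For $\alpha>1/4$, we prove instead that
\begin{equation}\label{eq:W}
G(L)/\overline{G}(L)\longrightarrow W\quad\text{in mean square}.
\end{equation}
The random variable $W$ has mean one, is almost surely positive, and is not constant. A single sample then reproduces Eq.~(\ref{eq:mean}), including the factor $s^{-3/2}$, with an amplitude that retains a memory of the disorder near the entrance. The same $W$ governs $\int_IT^2$. Hence it drops out of the Fano factor of the shot noise, $\int_IT(1-T)/\int_IT$, which converges in probability to $3/4$.

\section{Experimental observation}
Ultracold atoms give access to two-terminal conductances~\cite{brantut}, and $\alpha$ has been tuned on both sides of $1/4$ in expansion experiments~\cite{berthet}. The transition should be sought in $\ln G$, recorded sample by sample, since averaging $G$ first erases it. For $\alpha=0.08$, the value used in the numerics of Ref.~\cite{source}, Eq.~(\ref{eq:gamma}) gives $\beta_G\simeq2.10$. The exponents of the average and typical transmissions are $1.56$ and $6.25$, respectively.

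The shape of the window is irrelevant. Take any bounded energy distribution that has compact support in $E>0$ and is bounded away from zero on some interval. It lies between multiples of two rectangular windows, so the transmitted fraction also obeys Eq.~(\ref{eq:gamma}). This covers a noninteracting cloud sent through the disordered region.

Our results are asymptotic, and we have not derived finite-size corrections. The count given above suggests that freezing sets in once $\e^{s/4}$ exceeds the number of levels in the window, which favors narrow windows. In addition, $s(L)$ saturates for disorder with a finite correlation length~\cite{source}. The power laws then require that $s$ become large while the local wavelength still exceeds that length.

\section{Conclusion and outlook}
We have obtained the large-deviation law of the transmission and the conductance exponent of an individual biased waveguide. The ensemble statistics involve the single parameter $s(L)$. Those of one sample involve a second parameter, the rate $\alpha$ at which the bias generates new levels, and they freeze for $\alpha<1/4$. At $\alpha=1/4$ exactly, we have determined the exponent but not the limit of $G/\overline{G}$. This critical behavior, the subleading terms in the frozen phase, and the extension to non-Gaussian disorder and to several transverse modes remain open.

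\begin{thebibliography}{99}
\bibitem{anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{prigodin} V. N. Prigodin, Sov. Phys. JETP \textbf{52}, 1185 (1980).
\bibitem{soukoulis} C. M. Soukoulis, J. V. Jos\'e, E. N. Economou, and P. Sheng, Phys. Rev. Lett. \textbf{50}, 764 (1983).
\bibitem{delyon} F. Delyon, B. Simon, and B. Souillard, Phys. Rev. Lett. \textbf{52}, 2187 (1984).
\bibitem{minami} N. Minami, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{56}, 307 (1992).
\bibitem{frank} R. L. Frank and S. Larson, arXiv:2104.10256.
\bibitem{expansion} C. Crosnier de Bellaistre, C. Trefzger, A. Aspect, A. Georges, and L. Sanchez-Palencia, Phys. Rev. A \textbf{97}, 013613 (2018).
\bibitem{berthet} G. Berthet, L. Lavoine, M. K. Parit, A. Brolis, A. Boiss\'e, and T. Bourdel, arXiv:1908.01511.
\bibitem{source} C. Crosnier de Bellaistre, A. Aspect, A. Georges, and L. Sanchez-Palencia, Phys. Rev. B \textbf{95}, 140201(R) (2017); arXiv:1609.08406.
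\bibitem{abrikosov} M. E. Gertsenshtein and V. B. Vasil'ev, Theory Probab. Appl. \textbf{4}, 391 (1959); A. A. Abrikosov, Solid State Commun. \textbf{37}, 997 (1981).
\bibitem{lifshitz} I. M. Lifshitz and V. Ya. Kirpichenkov, Sov. Phys. JETP \textbf{50}, 499 (1979).
\bibitem{azbel} M. Ya. Azbel, Phys. Rev. B \textbf{28}, 4106 (1983).
\bibitem{bliokh} K. Yu. Bliokh, Yu. P. Bliokh, and V. D. Freilikher, arXiv:cond-mat/0305532.
\bibitem{bjlp} L. Bruneau, V. Jak\v{s}i\'c, Y. Last, and C.-A. Pillet, arXiv:1504.07285; arXiv:1512.00099.
\bibitem{derrida} B. Derrida, Phys. Rev. B \textbf{24}, 2613 (1981); B. Derrida and H. Spohn, J. Stat. Phys. \textbf{51}, 817 (1988).
\bibitem{lalley} S. P. Lalley and T. Sellke, Probab. Theory Relat. Fields \textbf{108}, 171 (1997).
\bibitem{tent} B. Rifkind and B. Vir\'ag, Geom. Funct. Anal. \textbf{28}, 1394 (2018); A. Gorodetski and V. Kleptsyn, arXiv:1809.00416.
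\bibitem{brantut} J.-P. Brantut, J. Meineke, D. Stadler, S. Krinner, and T. Esslinger, Science \textbf{337}, 1069 (2012).
\bibitem{kls} A. Kiselev, Y. Last, and B. Simon, Commun. Math. Phys. \textbf{194}, 1 (1998).
\bibitem{kahane} J.-P. Kahane and J. Peyri\`ere, Adv. Math. \textbf{22}, 131 (1976).
\bibitem{erdos} P. Erd\H{o}s and P. Tur\'an, Ann. Math. \textbf{41}, 510 (1940).
\bibitem{debranges} L. de Branges, \textit{Hilbert Spaces of Entire Functions} (Prentice-Hall, 1968).
\bibitem{lebedev} N. N. Lebedev, \textit{Special Functions and Their Applications} (Prentice-Hall, 1965), Chaps.~7 and 8.
\end{thebibliography}

\onecolumngrid
\newpage
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\begin{center}
{\bf\large --Supplemental Material--\\[1mm]
Single disordered waveguides in a bias field:\\ Universal conductance exponent and freezing transition}
\end{center}

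We prove Eqs.~(\ref{eq:LD})--(\ref{eq:W}). The first two sections give estimates at one and two energies. The next four establish Eqs.~(\ref{eq:LD})--(\ref{eq:gamma}), and the last one Eqs.~(\ref{eq:mean}) and (\ref{eq:W}). Amplitude and phase variables, and integration by parts in the phase, are standard tools~\cite{minami,kls,frank}. Fractional moments and square-integrable martingales are used as in the theory of multiplicative cascades~\cite{kahane}.

\bigskip
\section{Amplitude and phase}
We set $\hbar=2m=1$ and $V=\sqrt U\,\dd B/\dd x$, where $B$ is a Brownian motion with filtration $\cF_x$. The disorder average is now written $\Ex$. We fix a compact interval $J\subset(0,\infty)$ that contains $I$ in its interior. All estimates are uniform over energies in $J$, and $C$ denotes constants independent of $L$. Without an argument, $s$ means $s(L)$. It diverges with $L$ because $F$ is bounded.

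The Schr\"odinger equation is defined for each path of $B$, since $(\psi,\psi'-\sqrt UB\psi)$ obeys a linear system with continuous coefficients. Its solutions depend continuously on the path. They are entire in $E$, and of order at most $1/2$, as follows from Gronwall's inequality after multiplying the first component by $(1+|E|)^{1/2}$.

Let $\dd s_E=U\dd x/4k^2$, so that $s_\mu(x)=s(x)$. Assumption~(\ref{eq:alpha}) reads $k(x)=\e^{[\alpha+o(1)]s(x)}$. Changing variables from $x$ to $s(x)$ gives, with $k$ taken at $E=\mu$,
\begin{equation}\label{S:scales}
t(x)\equiv\int_0^x\frac{\dd x'}{2k}=\e^{[\alpha+o(1)]s(x)},\qquad
\eta(x)\equiv\frac1{k(x)}+\int_x^\infty\frac{\dd x'}{k^3}=\e^{-[\alpha+o(1)]s(x)}.
\end{equation}
The increments of $s_E$ and $s_\mu$ over any interval $[x,x']$ differ by $O(\eta(x))$.

For a real solution, write $\Psi=(\sqrt k\,\psi,\psi'/\sqrt k)=\e^{h/2}(\sin\theta,\cos\theta)$. The transfer matrix $M(x',x)\in SL(2,\mathbb R)$ maps $\Psi(x)$ to $\Psi(x')$. With $\e^r=\|M(L,0)\|^2$ (operator norm), matching to the leads gives $T=1/\cosh^2(r/2)$. Hence, for every solution,
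\begin{equation}\label{S:T}
\e^{-r}\leq T\leq4\e^{-r}\leq4\e^{-|h(L)-h(0)|}.
\end{equation}
It\^o's formula yields the exact equations
\begin{equation}\label{S:sde}
\begin{aligned}
\dd h&=\big[1-2(1+F/U)\cos2\theta+\cos4\theta\big]\dd s_E+\frac{\sqrt U}{k}\sin2\theta\,\dd B,\\
\dd\theta&=k\,\dd x+\big(F/U+2\sin^2\theta\big)\sin2\theta\,\dd s_E-\frac{\sqrt U}{k}\sin^2\theta\,\dd B.
\end{aligned}
\end{equation}
Both $h$ and $\Xi=\theta-\int_0^xk$ have bounded drift and variance per unit $s$. Consider an interval $[x,x']$ of rescaled length $\Delta s$. Let $R$ be the supremum over this interval of either $\ln\|M(\cdot,x)\|^2$ or $|\Xi-\Xi(x)|$. The exponential martingale inequality gives
\begin{equation}\label{S:tail}
\Pb(R\geq a\,|\,\cF_x)\leq C\e^{-a^2/C\Delta s}\qquad\text{for }a\geq C(1+\Delta s).
\end{equation}

A tilde indicates that $k$ is evaluated at $\mu$, rather than at $E$, in the definition of $\Psi$. Then $\tilde h-h$ and $\ln(\tilde T/T)$ are bounded, and $|\tilde\theta-\theta|<\pi/2$. We call Dirichlet solution the one with $h(0)=\theta(0)=0$. For this solution, the identity $(\psi'\partial_E\psi-\psi\,\partial_E\psi')'=\psi^2$ and the definition of $\Xi$ give, for $E_1<E_2$,
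\begin{gather}
\partial_E\tilde\theta(x)=\e^{-\tilde h(x)}\int_0^x\psi^2>0,\label{S:mono}\\
\tilde\theta(x,E_2)-\tilde\theta(x,E_1)=\e^{O(1)}(E_2-E_1)\,t(x)+O\big(1+|\Xi(x,E_1)|+|\Xi(x,E_2)|\big).\label{S:wind}
\end{gather}
By Eq.~(\ref{S:tail}), $|\Xi|\leq s^2$ holds simultaneously at any $\e^{O(s)}$ prescribed points $(x,E)$ with $x\leq L$, except with probability $O(\e^{-s})$.

\bigskip
\section{Decorrelation of two energies}
Take two solutions at energies $E_1$ and $E_2$, with $\cF_x$-measurable data at $x$. Let $\Delta h_i$ and $\Delta s_i$ be the increments of $h_i$ and $s_{E_i}$ over $[x,x']$. Set $\delta=|E_1-E_2|$, $\Lambda(z)=z+z^2$, and $n=1+|z_1|+|z_2|$, where $|\mathrm{Re}\,z_i|\leq1$. We claim that there is $\epsilon_0>0$ such that, if $\eta(x)\leq\epsilon_0\delta$, then for all $x'>x$
\begin{equation}\label{S:two}
\Big|\Ex\big[\e^{\sum_iz_i\Delta h_i}\big|\cF_x\big]-\e^{\sum_i\Lambda(z_i)\Delta s_i}\Big|
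\leq Cn^4\,\frac{\eta(x)}{\delta}\,\e^{\sum_i\Lambda(\mathrm{Re}\,z_i)\Delta s_i}.
\end{equation}
For a single energy ($z_2=0$), the statement holds with $\delta$ replaced by $1$.

To prove it, let $Y(x')=\exp\sum_i[z_i\Delta h_i-\Lambda(z_i)\Delta s_i]$, which has finite moments of all orders. By Eq.~(\ref{S:sde}), the drift of $Y$, divided by $Y$, is
\begin{equation}
\sum_i\frac{U}{4k_i^2}\big[(z_i-z_i^2)\cos4\theta_i-2z_i(1+F/U)\cos2\theta_i\big]
+\frac{z_1z_2U}{2k_1k_2}\big[\cos2(\theta_1-\theta_2)-\cos2(\theta_1+\theta_2)\big].
\end{equation}
Write it as a finite sum of terms $i\omega g\,\e^{i\phi}$, where $\phi$ is a combination of $\theta_1,\theta_2$ and $\omega$ is the same combination of $k_1,k_2$. For $\phi=\pm2(\theta_1-\theta_2)$, we have $|\omega|=2\delta/(k_1+k_2)$, so that $g$ is a constant times $z_1z_2(1/k_1+1/k_2)/\delta$. For the other terms, $g$ and $\partial_xg$ are $O(n^2/k^3)$. In all cases, $|g|\leq Cn^2/\delta k$ and $|\partial_xg|\leq Cn^2/\delta k^3$. It\^o's formula then gives
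\[
\dd(Yg\,\e^{i\phi})=i\omega g\,\e^{i\phi}Y\dd x+O(n^4/\delta k^3)\,|Y|\,\dd x+\dd(\text{martingale}).
\]
Summing over the terms and integrating, we obtain
\begin{equation}\label{S:Y}
\big|\Ex[Y(x')|\cF_x]-1\big|\leq Cn^4\frac{\eta(x)}{\delta}\sup_{x\leq x''\leq x'}\Ex\big[|Y(x'')|\,\big|\,\cF_x\big].
\end{equation}
For real $z_i$, $Y$ is positive and $n\leq3$, so that Eq.~(\ref{S:Y}) bounds the supremum by $2$ if $\epsilon_0$ is small. For complex $z_i$, $|Y|$ equals the process built from $\mathrm{Re}\,z_i$, times the increasing factor $\exp\sum_i(\mathrm{Im}\,z_i)^2\Delta s_i$. Inserting this in Eq.~(\ref{S:Y}) proves Eq.~(\ref{S:two}). For one energy, the terms in $\theta_1-\theta_2$ are absent, and so is $\delta$.

We record two related bounds, valid for all $x<x'$:
\begin{equation}\label{S:one}
\Ex\big[\e^{z\Delta h}\big|\cF_x\big]\leq C\e^{\Lambda(z)\Delta s}\quad(-1\leq z\leq1),\qquad
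\Ex\Big[\Big(\int_x^{x'}\cos2\theta\,\dd s_E\Big)^2\Big|\cF_x\Big]\leq C\eta(x)^2.
\end{equation}
The first follows from Eq.~(\ref{S:two}), together with Eq.~(\ref{S:tail}) on the bounded region where $\eta>\epsilon_0$. The second follows from It\^o's formula for $k^{-3}\sin2\theta$. The reflection $x\to-x$ only changes the sign of $F$ in Eq.~(\ref{S:sde}), and the errors above remain bounded by $\eta$ at the left end of the interval. Hence Eq.~(\ref{S:tail}) and the first bound in Eq.~(\ref{S:one}) also hold for solutions propagated from right to left, conditionally on the disorder to the right.

\bigskip
\section{Bound by a sum over resonances}
This section is deterministic. Let $\tilde M=\tilde M(L,0)$ and
\[
D(E)=\tfrac12\big[\tilde M_{11}+\tilde M_{22}+i(\tilde M_{21}-\tilde M_{12})\big].
\]
This function is entire, of order at most $1/2$, and $|D|^2=1/\tilde T$ on the real axis. At a zero of $D$, there is a solution with $\psi'(0)=-ik(0)\psi(0)$ and $\psi'(L)=ik(L)\psi(L)$, where $k$ is taken at $\mu$. Green's identity then gives $\mathrm{Im}E\int_0^L|\psi|^2=-k(0)|\psi(0)|^2-k(L)|\psi(L)|^2<0$. Thus $D(E)=D(0)\prod_n(1-E/z_n)$ with $\mathrm{Im}\,z_n<0$. The function $D^\#(E)=[D(E^*)]^*$ therefore satisfies $|D^\#|<|D|$ in the upper half-plane.

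On the real axis, write $D=|D|\e^{-i\vartheta}$ and $\tau=\partial_E\vartheta$. Expand $|D|^2\tau=-\mathrm{Im}(D^*\partial_ED)$ and apply the identity preceding Eq.~(\ref{S:mono}) to the columns of $\tilde M$ and $\tilde M^{-1}$. This gives
\begin{equation}\label{S:Q}
\tau=\tilde TQ,\qquad Q=\frac14\sum_{l=1}^4\int_0^L\psi_l^2\,\dd x,
\end{equation}
where the $\psi_l$ are the four solutions for which $\tilde\Psi$ equals $(1,0)$ or $(0,1)$ at $x=0$ or at $x=L$. Moreover, $\mathrm{Re}[2D(\tilde M_{22}+i\tilde M_{12})]=1+\tilde M_{12}^2+\tilde M_{22}^2>0$. Hence $\vartheta-\tilde\theta(L)$, for the Dirichlet solution, stays in a fixed interval of length $\pi$.

Let $\Omega$ be the event that $\vartheta$ increases by more than $\pi$ on each component of $J\setminus I$. We claim that, on $\Omega$, for $1/2<q\leq1$ and $0<p\leq1$,
\begin{equation}\label{S:res}
\Big(\int_I\tilde T^q\,\dd E\Big)^p\leq C\int_J\tilde T^{\,qp+1-p}\,Q^{1-p}\,\dd E,
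\end{equation}
where $C$ depends only on $q$. The proof combines the Erd\H{o}s--Tur\'an inequality for Lagrange interpolation~\cite{erdos} with the reproducing-kernel identity of de Branges spaces~\cite{debranges}. We rederive both.

For $\beta\in[0,\pi)$, let $S=(\e^{i\beta}D-\e^{-i\beta}D^\#)/2i$. Its zeros $E_j$ are real and simple, and are the points where $\vartheta=\beta$ modulo $\pi$. Set $\ell_j(E)=S(E)/[S'(E_j)(E-E_j)]$. By the product formula for $S$, the function $\Pi(E)=|S(E)|/[(E-E_j)(E_{j+1}-E)]$ is log-concave on $[E_j,E_{j+1}]$. At $E=(1-a)E_j+aE_{j+1}$, with $0\leq a\leq1$, the inequality between arithmetic and geometric means gives
\begin{equation}\label{S:ET}
\ell_j+\ell_{j+1}=\Pi(E)\Big[\frac{1-a}{\Pi(E_j)}+\frac{a}{\Pi(E_{j+1})}\Big]\geq\frac{\Pi(E)}{\Pi(E_j)^{1-a}\,\Pi(E_{j+1})^{a}}\geq1.
\end{equation}
Next, $\ell_j^2\tilde T=\tilde T(E_j)\sigma_j^2$, where $\sigma_j=\sin[\vartheta-\vartheta(E_j)]/[\tau_j(E-E_j)]$ and $\tau_j=\tau(E_j)$. On the real axis, $2\sin^2[\vartheta-\vartheta(E_j)]$ is the real part of $1-\e^{-2i\beta}D^\#/D$. This function is analytic and bounded in the closed upper half-plane, and vanishes at $E_j$ with derivative $-2i\tau_j$. Closing the contour gives $\int_{\mathbb R}\sigma_j^2=\pi/\tau_j$. Now use $|\sigma_j|^{2q}\leq1+\sigma_j^2$ for $|E-E_j|\leq1/\tau_j$, and $|\sigma_j|\leq1/(\tau_j|E-E_j|)$ elsewhere. Since $2q>1$, we get $\int_{\mathbb R}|\sigma_j|^{2q}\leq C/\tau_j$.

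On $\Omega$, the window $I$ is covered by intervals $[E_j,E_{j+1}]$ contained in $J$. On each of them, Eq.~(\ref{S:ET}) implies $2(\ell_j^{2q}+\ell_{j+1}^{2q})\geq1$. Therefore
\[
\Big(\int_I\tilde T^q\Big)^p\leq\Big(C\sum_{E_j\in J}\frac{\tilde T(E_j)^q}{\tau_j}\Big)^p\leq C\sum_{E_j\in J}\tilde T(E_j)^{qp}\,\tau_j^{-p}.
\]
Averaging over $\beta$ turns the last sum into $\pi^{-1}\int_J\tilde T^{qp}\tau^{1-p}\dd E$. With Eq.~(\ref{S:Q}), this proves Eq.~(\ref{S:res}).

\bigskip
\section{Upper bound on the distribution}
Define $L_n$ by $s(L_n)=n$. In this section and the next, $L\to\infty$ along this sequence. Events of probability exponentially small in $s$ then occur only finitely often, by the Borel--Cantelli lemma.

Equations~(\ref{S:T}) and (\ref{S:one}), with $z=-(1-\lambda)/2$, give $\Ex\,\cP(\lambda,L)\leq C\e^{[\Lambda(z)-z\lambda]s}=C\e^{-(1-\lambda)^2s/4}$. Markov's inequality yields the upper bound in Eq.~(\ref{eq:LD}) for $\lambda\geq\lambda_c$.

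Now let $0<\lambda<\lambda_c$, and define $p_\lambda=\sqrt{\alpha^2+2\alpha(1+\lambda)}$. Since $(1-\alpha-\lambda)^2-p_\lambda^2=(1-\lambda)^2-4\alpha>0$, we have
\begin{equation}\label{S:range}
\alpha<p_\lambda<1-\alpha-\lambda.
\end{equation}
Choose $p=p_\lambda$, $b=(p+\alpha)/2$, $c=(p-\alpha)/2$, and $q=b/p\in(1/2,1)$. Then
\begin{equation}\label{S:bc}
qp+1-p=1-c,\qquad b(1-b)-\alpha(1-p)=c(1-c).
\end{equation}
We estimate $\Ex[T^{1-c}(\int\psi_l^2)^{1-p}]$ for each solution in Eq.~(\ref{S:Q}). Since $\psi^2\dd x\leq(4/U)k\,\e^h\dd s_E$,
\[
\Big(\int_0^L\psi^2\Big)^{1-p}\leq\e^{o(s)}\sum_{n=0}^{s-1}\e^{\alpha(1-p)n}\sup_{[L_n,L_{n+1}]}\e^{(1-p)h}.
\]
For a solution normalized at $0$, we use $T^{1-c}\leq C\e^{-(1-c)h(L)}$. In the $n$th term, the increment of $h$ over $[0,L_n]$ carries the exponent $-b$, and that over $[L_{n+1},L]$ carries $c-1$. The interval $[L_n,L_{n+1}]$ contributes a bounded factor, by Eq.~(\ref{S:tail}). For a solution normalized at $L$, we use $T^{1-c}\leq T^{1-b}\leq C\e^{-(1-b)h(0)}$ and propagate from right to left. The exponents are then $-c$ on $[L_{n+1},L]$ and $b-1$ on $[0,L_n]$.

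We have $\Lambda(-b)=\Lambda(b-1)=-b(1-b)$, and likewise for $c$. In both cases, Eqs.~(\ref{S:one}) and (\ref{S:bc}) thus bound the average of the $n$th term by
\[
C\e^{[\alpha(1-p)-b(1-b)]n-c(1-c)(s-n)}=C\e^{-c(1-c)s}.
\]
Equation~(\ref{S:res}) now gives $\Ex[1_\Omega(\int_IT^q)^p]\leq\e^{-c(1-c)s+o(s)}$. By Eqs.~(\ref{S:scales}) and (\ref{S:wind}), $\Omega$ fails with probability $O(\e^{-s})$. Finally, $\cP(\lambda,L)\leq C\e^{q\lambda s}\int_IT^q$. Markov's inequality shows that, almost surely,
\[
\limsup\frac{\ln\cP(\lambda,L)}{s}\leq-\frac{c(1-c)-b\lambda}{p}=-\frac{1+\alpha-\lambda-p_\lambda}{2}=-f(\lambda).
\]

\bigskip
\section{Lower bound on the distribution}
Let $H$ be continuous on $[0,1]$, with $H(0)=0$, slope $v_+$ on $[0,u]$, and slope $-v_-$ on $[u,1]$. We assume $0<u\leq1$, $0\leq v_\pm\leq1$, and $H(1)\geq0$. Define
\[
\cC(y)=\frac14\int_0^y(1-H')^2,\qquad\cD(y)=\alpha\min(y,u)+v_-\max(y-u,0).
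\]
We claim that, if $\kappa\equiv\cD(1)-\cC(1)>0$, then almost surely
\begin{equation}\label{S:low}
\liminf\frac{\ln\cP(\lambda',L)}{s}\geq-\cC(1)\qquad\text{for all }\lambda'>H(1).
\end{equation}
The function $\cD-\cC$ is linear on $[0,u]$ and has slope $-(1-v_-)^2/4\leq0$ on $[u,1]$. Hence $\cD(y)-\cC(y)\geq\kappa y$.

(i) \emph{Selection of energies.} Fix $0<\epsilon<u$ and let $\rho=\epsilon\min(\kappa,\alpha,1)/4$. Take a partition $\epsilon=y_0<\dots<y_N=1$ that contains $u$ and has mesh at most $\rho/C_1$, where $C_1\geq8$ is a large constant. Define $x_j$ by $s(x_j)=y_js$, and consider the Dirichlet solution. We call the block $[x_j,x_{j+1}]$ regular at energy $E$ if $\|M(x,x_j)\|^2\leq\e^{\rho s}$ throughout the block and $\int_{x_j}^{x_{j+1}}\sin^2\theta\,\dd s_E\geq1$. By Eqs.~(\ref{S:tail}) and (\ref{S:one}), regularity fails with conditional probability $O(\e^{-\rho s})$, given $\cF_{x_j}$.

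Let $\chi$ be smooth and supported in $[-1,1]$, with $0\leq\chi\leq1$ and $\chi(0)=1$. Set
\[
\xi_j(E)=\chi\Big(h(x_{j+1})-h(x_j)-s\big[H(y_{j+1})-H(y_j)\big]\Big)\,1_{\text{block }j\text{ regular}}.
\]
Let $w_0$ be the indicator of the energies in $I$ for which $\|M(x_0,0)\|^2\leq\e^{3\epsilon s}$. Define $w_{j+1}=w_j\xi_j$ and $Z_j=\int w_j\,\dd E$. Equation~(\ref{S:one}) with $z=1$ and Markov's inequality give $Z_0\geq|I|/2$, except with probability $O(\e^{-\epsilon s})$.

Let $\delta_j=\e^{-(\alpha y_j-\rho)s}$, so that $\eta(x_j)/\delta_j=\e^{-\rho s+o(s)}$. Insert the Fourier representation of $\chi$ and apply Eq.~(\ref{S:two}) with imaginary $z_i$. For $|E_1-E_2|\geq\delta_j$, this gives
\begin{equation}\label{S:pair}
\Ex[\xi_j(E)|\cF_{x_j}]=P_j(E)+O(\e^{-\rho s/2}),\qquad
\mathrm{Cov}\big(\xi_j(E_1),\xi_j(E_2)\big|\cF_{x_j}\big)=O(\e^{-\rho s/2}).
\end{equation}
Here $P_j(E)$ is the average of the factor $\chi$ when the increment of $h$ is replaced by a Gaussian variable of mean $\Delta s_E$ and variance $2\Delta s_E$. Its minimum over $I$ satisfies
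\begin{equation}\label{S:Pj}
P_j=\e^{-s[\cC(y_{j+1})-\cC(y_j)]+o(s)}\geq\e^{-\rho s/8+o(s)}.
\end{equation}

(ii) \emph{The selected energies are spread out.} Let $a_j=\sup_E\int_{|E'-E|\leq\delta_j}w_j(E')\,\dd E'$. We show that, except with probability $O(\e^{-s})$,
\begin{equation}\label{S:thin}
a_j\leq\e^{-s[\cD(y_j)-2\rho]+o(s)}.
\end{equation}
For $y_j\leq u$, it suffices to note that $a_j\leq2\delta_j$. For $y_j>u$, let $y_i=u$ and suppose $w_j(E)>0$. Block $i$ is regular and $\|M^{-1}\|=\|M\|$, so that $\int_0^{x_j}\psi^2\geq C^{-1}k(x_i)\e^{h(x_i)-\rho s}$. Moreover, $h(x_i)-h(x_j)\geq v_-(y_j-u)s-N$. Equation~(\ref{S:mono}) then gives
\[
\partial_E\tilde\theta(x_j)\geq\e^{s[\cD(y_j)-\rho]+o(s)}\qquad\text{wherever }w_j>0.
\]
On the other hand, apply Eq.~(\ref{S:wind}) on a grid of $I$ with spacing of order $\delta_j$. It shows that the increasing function $\tilde\theta(x_j,\cdot)$ varies by at most $C[\delta_jt(x_j)+s^2]=\e^{\rho s+o(s)}$ on each subinterval of length $2\delta_j$. Dividing this variation by the lower bound on the derivative proves Eq.~(\ref{S:thin}).

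(iii) \emph{Induction over blocks.} By Eqs.~(\ref{S:pair}) and (\ref{S:Pj}), for large $s$,
\[
\Ex[Z_{j+1}|\cF_{x_j}]\geq\tfrac12P_jZ_j,\qquad\mathrm{Var}(Z_{j+1}|\cF_{x_j})\leq C\e^{-\rho s/2}Z_j^2+a_jZ_j.
\]
Suppose that Eq.~(\ref{S:thin}) holds and that $Z_j\geq\e^{-s\cC(y_j)+o(s)}$. Both conditions are $\cF_{x_j}$-measurable. Then $a_j/Z_j\leq\e^{-(\kappa\epsilon-2\rho)s+o(s)}\leq\e^{-\rho s}$. By Chebyshev's inequality, $Z_{j+1}\geq P_jZ_j/4$, except with conditional probability $C\e^{-\rho s/2}/P_j^2\leq\e^{-\rho s/4+o(s)}$. Since $N$ is fixed, we conclude that $Z_N\geq\e^{-s\cC(1)+o(s)}$, except with exponentially small probability.

(iv) \emph{Transmission at the selected energies.} Suppose $w_N(E)>0$ and let $\hat h_j=h(x_j)-h(x_0)$. Since $H\geq0$ and $H(\epsilon)\leq\epsilon$, we have $\hat h_j\geq-\epsilon s-N$ and $\hat h_N\leq H(1)s+N$. At each $x_j$, use the direct orthonormal frame whose first vector is along $\Psi(x_j)$. The matrix of block $j$ is then upper triangular. Its diagonal entries are $\e^{\pm(\hat h_{j+1}-\hat h_j)/2}$, and its off-diagonal entry is at most $\e^{\rho s/2}$ in modulus. The product has diagonal entries $\e^{\pm\hat h_N/2}$ and an off-diagonal entry bounded by $\sum_j\e^{(\hat h_N-\hat h_{j+1}-\hat h_j+\rho s)/2}$. Thus $\|M(L,x_0)\|^2\leq C\e^{[H(1)+2\epsilon+\rho]s}$. With the definition of $w_0$ and Eq.~(\ref{S:T}), we get $T\geq\e^{-[H(1)+6\epsilon]s}$ for large $s$. Hence $\cP(H(1)+6\epsilon,L)\geq Z_N/|I|$. As $\epsilon$ is arbitrarily small, Eq.~(\ref{S:low}) follows.

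(v) \emph{Choice of the profile.} For $\max(\lambda_c,0)<\lambda<1$, take $u=1$ and $v_+=\lambda$. Then $\cC(1)=f(\lambda)<\alpha=\cD(1)$. For $0<\lambda<\lambda_c$, take $\alpha<p<p_\lambda$ and
\[
v_\pm=1-p\mp\alpha,\qquad u=\frac{\lambda+v_-}{2(1-p)}.
\]
By Eq.~(\ref{S:range}), $\lambda<v_+<v_-<1$ and $0<u<1$. Substitution gives
\[
H(1)=\lambda,\qquad\cD(1)=\frac{1+\alpha-\lambda-p}{2},\qquad\cD(1)-\cC(1)=\frac{p_\lambda^2-p^2}{4}>0.
\]
Hence $\cC(1)\to f(\lambda)$ as $p\to p_\lambda$. Letting $\lambda$ increase to $\lambda'$ in Eq.~(\ref{S:low}) and using the continuity of $f$, we obtain the lower bound in Eq.~(\ref{eq:LD}).

\bigskip
\section{Arbitrary lengths and conductance exponent}
Since $\cP$ is monotonic in $\lambda$ and $f$ is continuous, Eq.~(\ref{eq:LD}) holds along the sequence $L_n$ for all $\lambda$ simultaneously. Consider the energies of $I$ for which $\ln\|M(x,L_n)\|^2$ exceeds $n^{2/3}$ somewhere in $[L_n,L_{n+1}]$. By Eq.~(\ref{S:tail}), their average measure is at most $C\exp(-n^{4/3}/C)$. Almost surely, their measure is thus below $\e^{-2n}$ for large $n$. At all other energies, $|\ln T(E,L)-\ln T(E,L_n)|\leq n^{2/3}+\ln4$ for $L_n\leq L\leq L_{n+1}$. Since $f\leq1/2$, this proves Eq.~(\ref{eq:LD}) for arbitrary $L\to\infty$.

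For any integer $N$ and any $\lambda\in(0,1]$,
\[
\e^{-\lambda s}\,\cP(\lambda,L)\leq G(L)\leq\e^{-s}+\sum_{i=1}^N\e^{-(i-1)s/N}\,\cP(i/N,L).
\]
The slope of $f$ is $-(1-\lambda)/2$ on the first branch and $-1/2-\alpha/2p_\lambda$ on the second. Both exceed $-1$. Letting $\lambda\to0$ and $N\to\infty$ gives Eq.~(\ref{eq:gamma}), with $\gamma=f(0^+)$.

\bigskip
\section{Average conductance and fluctuations}
Let $\varphi_\nu(M)$ be the average of $|M\Psi|^{-1+2i\nu}$ over unit vectors $\Psi$. By Laplace's integral, it is the Legendre function $P_{-1/2+i\nu}(\cosh r)$, where $\e^r=\|M\|^2$. For real $\nu$, we have $|\varphi_\nu|\leq\varphi_0\leq1$ and $|\varphi_\nu-\varphi_0|\leq|\nu|r\varphi_0$. For $q=1,2$, the Mehler--Fock expansion~\cite{lebedev} of $\cosh^{-2q}(r/2)$ reads
\begin{equation}\label{S:MF}
T^q=\int_{\mathbb R}\dd\nu\,\nu\tanh(\pi\nu)\,\frac{|\Gamma(q-\frac12+i\nu)|^2}{\Gamma(q)^2}\,\varphi_\nu\big(M(L,0)\big).
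\end{equation}
The weight decays exponentially in $|\nu|$, and in particular $T^q\leq C\varphi_0$.

Define $\cW(x,E)=\e^{s(x)/4}\varphi_0(M(x,0))$, and abbreviate $\cW_i(x)=\cW(x,E_i)$. Apply Eq.~(\ref{S:two}) with $z_i=-1/2$ and average over the initial vectors. For all $x'>x$, this gives
\begin{equation}\label{S:mart}
\Ex[\cW(x')|\cF_x]=\cW(x)\big[1+O(\eta(x))\big],\qquad
\Ex[\cW_1(x')\cW_2(x')|\cF_x]=\cW_1(x)\cW_2(x)\big[1+O(\eta(x)/\delta)\big],
\end{equation}
provided that $\eta(x)\leq\epsilon_0$ and $\eta(x)\leq\epsilon_0\delta$, respectively. By the first relation, $\Ex\,\cW(x,E)$ converges uniformly to a limit $A(E)$, bounded above and below by positive constants.

Let $K_q=\pi^{3/2}\Gamma(q-\frac12)^2/2\Gamma(q)^2$ and $X(E)=s^{3/2}\e^{s/4}T^q/K_q$. Define $x_*$ by $s(x_*)=s^{1/4}$, and denote values at $x_*$ by a star. Then $\eta_*$ decays faster than any power of $s$. Insert Eq.~(\ref{S:two}) on $[x_*,L]$ into Eq.~(\ref{S:MF}), with $\Lambda(-\frac12+i\nu)=-\frac14-\nu^2$. Expanding the weight near $\nu=0$ gives
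\[
\Ex[X|\cF_{x_*}]=\cW_*\Big[1+O(s^{-1/2})+O\big(\min(1,r_*s^{-1/2})\big)\Big].
\]
By Eq.~(\ref{S:one}), $\Pb(r_*>s^{1/3})\leq C\exp(2s^{1/4}-s^{1/3})$, whereas $\cW_*\leq\exp(s^{1/4}/4)$. Therefore
\begin{equation}\label{S:cond}
\Ex[X|\cF_{x_*}]=\cW_*\big[1+O(s^{-1/6})\big]+o(1),
\end{equation}
where the last term vanishes in mean square, uniformly in $E$. Taking the average proves Eq.~(\ref{eq:mean}), since $K_1=\pi^{5/2}/2$.

From now on, $\alpha>1/4$. Fix $\zeta$ with $1/4\alpha<\zeta<1$, and let $x_\delta$ be the first point where $\eta\leq\epsilon_0\delta$. By Eq.~(\ref{S:scales}), $\cW(x)\leq\e^{s(x_\delta)/4}\leq C\delta^{-\zeta}$ for $x\leq x_\delta$. Using $\Ex\,\cW\leq C$ in this range and Eq.~(\ref{S:mart}) beyond it, we obtain
\begin{equation}\label{S:L2}
\Ex[\cW_1(x)\cW_2(x)]\leq C\delta^{-\zeta}\qquad\text{for all }x.
\end{equation}
This bound is integrable on $I\times I$, so that $W_x=|I|^{-1}\int_I\cW(x,E)\,\dd E$ is bounded in mean square. For $x'>x$, Eq.~(\ref{S:mart}) gives $\Ex[W_xW_{x'}]=\Ex\,W_x^2+O(\eta(x))$. Using Eq.~(\ref{S:mart}) for $\delta\geq\eta(x)^{1/2}$ and Eq.~(\ref{S:L2}) otherwise, we also find $\Ex\,W_{x'}^2=\Ex\,W_x^2+O(\eta(x)^{(1-\zeta)/2})$. Hence $W_x$ converges in mean square to a limit $W_\infty$, with $\Ex\,W_\infty=|I|^{-1}\int_IA>0$.

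Next, we bound the average of $\mathrm{Cov}(X(E_1),X(E_2)|\cF_{x_*})$. For $\delta\geq\eta_*^{1/2}$, Eqs.~(\ref{S:two}), (\ref{S:MF}), and (\ref{S:L2}) bound it by $Cs^3\eta_*^{1/2}\delta^{-\zeta}$. For smaller $\delta$, the inequality $0\leq X\leq Cs^{3/2}\cW(L)$ and Eq.~(\ref{S:L2}) bound it by $Cs^3\delta^{-\zeta}$. Thus $\Ex\,\mathrm{Var}(\int_IX\,|\,\cF_{x_*})\leq Cs^3\eta_*^{(1-\zeta)/2}\to0$. Together with Eq.~(\ref{S:cond}), this gives
\begin{equation}
\frac{s^{3/2}\e^{s/4}}{|I|}\int_IT^q\,\dd E\longrightarrow K_qW_\infty\qquad\text{in mean square}.
\end{equation}
The case $q=1$ is Eq.~(\ref{eq:W}), with $W=W_\infty/\Ex\,W_\infty$.

Replacing $M(L,0)$ by $M(L,x)$ changes $T$ by a factor that is bounded above and below, uniformly in $E\in I$ and $L$. Up to a null set, the event $W_\infty=0$ is therefore independent of $\cF_x$, for every $x$. Its probability is $0$ or $1$ by Kolmogorov's law, and it is $0$ because $\Ex\,W_\infty>0$. The Fano factor consequently converges in probability to $1-K_2/K_1=3/4$.

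Finally, $\Ex[W_\infty|\cF_x]\leq2W_x$ for a fixed large $x$, by Eq.~(\ref{S:mart}). With positive probability, $B$ is uniformly close on $[0,x]$ to a linear function of arbitrarily large slope, which describes a high barrier. Then $\|M(x,0)\|$ is arbitrarily large on all of $I$, and $W_x$ is arbitrarily small. Hence $W_\infty$ is not a constant.

\end{document}
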